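\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\supp}{\operatorname{supp}}
\title{Trapping Collapse of Repulsive Bosons in Two Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider $N$ bosons in the plane in a potential well of finite range. Their pair repulsion decays like a power faster than the inverse square and may have a hard core. We prove that every sufficiently weak well binds every number of particles. This establishes in two dimensions the trapping collapse predicted in [K.~Chen, N.~V.~Prokof'ev and B.~V.~Svistunov, Phys.\ Rev.\ A, 2018]. We also show that the ionization energy is $\exp(-(4+o(1))\sqrt N)$ and that the density is asymptotic to $\ln|x|/(4\pi|x|^2)$ up to the radius $\exp(2\sqrt N)$. Neither law depends on the well or on the repulsion. The collapse fails for an inverse-square repulsion, and for hard discs in a deep narrow well.
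\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).} 81V70, 81V73, 81Q10, 35Q40.

\smallskip
\noindent\textbf{Keywords.} Ionization problem, trapping collapse, two-dimensional Bose gas, hard discs, ionization energy.

\section{Introduction and Main Results}

The ionization problem asks how many mutually repelling particles a given attractive potential can bind. One also wants to know how much energy is needed to remove the last particle, and how far the bound particles extend.

For Coulomb forces, the number of bound particles is finite (cf. \cite{Ruskai,Sigal}). Lieb proved in \cite{Lieb} that a nucleus of charge $Z$ binds fewer than $2Z+1$ particles, whether they are fermions or bosons. For fermions, the bound $Z+C$ was obtained by Solovej \cite{Solovej} in Hartree--Fock theory and recently by OpenAI \cite{OpenAI} in Schr\"odinger theory.

One might expect a finite number for short-range forces too, since a well of finite size has room for only finitely many hard discs. In 2018, Chen, Prokof'ev and Svistunov \cite{CPS} predicted the opposite. They argued that in two and three dimensions a well with a shallow bound state traps infinitely many repulsive bosons, even if these have hard cores, and they called this \emph{trapping collapse}. Their evidence consists of a mean-field argument and path-integral simulations on a lattice. They also raised the possibility of a transition to a finite number of trapped particles when the correlations become strong.

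Bound states with arbitrarily many particles are known for free bosons coupled to an impurity, where the interaction acts only at the impurity (cf. \cite{SWGC}, and see \cite{LPYP,SYPL} for related physical predictions). For bosons that repel each other throughout the plane, Lieb and Yngvason \cite{LY} proved Schick's formula \cite{Schick} for the energy of the dilute gas, and Lieb, Seiringer and Yngvason \cite{LSY} derived Gross--Pitaevskii theory in a confining trap. Those results give the total energy up to a relative error, in a limit where a parameter of the model tends to zero. In the collapse problem the well and the repulsion are fixed, and one must find the sign of an energy difference that tends to zero as $N\to\infty$. To our knowledge, the planar prediction has not been proved for any nonzero repulsion.

In this paper we prove it. More precisely, we consider the minimization problem
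\begin{equation}\label{eq:EN}
E_N:=\inf\{q_N(\Psi):\Psi\in\cD_N,\ \|\Psi\|_2=1\},\qquad E_0:=0,
\end{equation}
where $\lambda>0$ and
\begin{equation*}
q_N(\Psi):=\int_{\R^{2N}}\Big(\sum_{i=1}^N|\nabla_i\Psi|^2-\lambda\sum_{i=1}^NV(x_i)|\Psi|^2+\sum_{i<k}w(x_i-x_k)|\Psi|^2\Big).
\end{equation*}
The well $V\geq0$ is bounded, compactly supported and not almost everywhere zero. The repulsion $w:\R^2\to[0,\infty]$ is radial and measurable, and for some $a\geq0$, $b,w_0,C>0$ and $0<\alpha\leq1$,
\begin{equation}\label{eq:w}
\begin{gathered}
w(x)=\infty\ \text{ for }|x|<a,\qquad w(x)\geq w_0\ \text{ for }|x|<b,\\
w(x)\leq C(1+|x|)^{-2-\alpha}\ \text{ for }|x|\geq a.
\end{gathered}
\end{equation}
This includes hard discs, soft discs and dipolar tails. The space $\cD_N$ consists of the functions in $H^1(\R^{2N})$ that vanish wherever some $|x_i-x_k|<a$, and $\infty\cdot0:=0$.

Replacing $|\Psi|^2$ by its average over permutations does not raise $q_N$. Hence $E_N$ is the bosonic ground-state energy. A \emph{ground state} is a symmetric minimizer of \eqref{eq:EN}, and its density is $\rho(x):=N\int|\Psi(x,X)|^2dX$. The ionization energy is
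\begin{equation*}
I_N:=E_{N-1}-E_N\geq0,
\end{equation*}
and the well binds $N$ particles if $I_N>0$.

\begin{theorem}\label{thm:collapse}
There exists $\lambda_0=\lambda_0(V,w)>0$ such that for $0<\lambda\leq\lambda_0$,
\begin{equation*}
E_N<E_{N-1}\quad\text{for every }N\geq1.
\end{equation*}
In particular, a ground state exists for every $N$.
\end{theorem}

Theorem~\ref{thm:collapse} settles the two-dimensional prediction of \cite{CPS}. The threshold $\lambda_0$ is independent of $N$, and $w$ need not be small. We do not treat other dimensions.

The following formal picture combines the Gross--Pitaevskii description proposed in \cite{CPS} with Schick's coupling. At distance $r=e^t$ from the well, the repulsion acts like a contact interaction of strength $4\pi/t$. The density is then $t\psi^2$, where $\Delta\psi=4\pi\psi^3$. This equation has the singular solution $\psi^2=1/(4\pi|x|^2)$, which puts $t/2$ particles in the annulus $e^t<|x|<e^{t+1}$. So a scale $r$ contains only about $\ln r$ particles, and their mean field is as large as their kinetic energy. We make this picture rigorous by comparing with the singular solution on successive scales, a strategy due to Solovej \cite{Solovej} in the case of atoms. There are three steps.

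First, we show that a scale $e^t$ contains $O(t)$ particles, uniformly in $N$. We also show that a weak well places at least a fixed multiple of this number on one large scale, with positive probability; see Lemmas~\ref{lem:count} and \ref{lem:seed}.

Second, we add and remove one particle, dressed with a Jastrow factor \cite{Jastrow}. The two energy changes cancel to leading order, as in the classical double-commutator inequalities (cf. \cite{Wagner}). If $I_{N+1}$ is small, neither change can be very negative, so both are small. This gives the Gross--Pitaevskii equation in the limit. We carry out the argument after weighting the ground state by a rare event; such weightings are also used in \cite{OpenAI}. The result is Proposition~\ref{prop:limit}, which constrains the density on every event of probability at least $t^{-3/2}$.

Third, we use that a nonzero limiting density approaches the singular solution at infinity. An occupied scale therefore fills the following scales, except on events with summable probabilities. If $I_{N+1}=0$, this continues forever, which is impossible with $N$ particles.

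Counting the filled scales gives the ionization energy.

\begin{theorem}\label{thm:energy}
For every fixed $0<\lambda\leq\lambda_0$,
\begin{equation}\label{eq:law}
I_N=\exp\big(-(4+o(1))\sqrt N\big)\quad\text{as }N\to\infty.
\end{equation}
The upper bound on $I_N$ in \eqref{eq:law} holds for every $\lambda>0$.
\end{theorem}

The constant $4$ depends neither on the well nor on the scattering length. The density is universal in the same sense.

\begin{theorem}\label{thm:density}
Fix $0<\lambda\leq\lambda_0$, and let $\rho_N$ be the density of a ground state with $N$ particles. Then
\begin{equation*}
\int_{\R^2}\Big|\rho_N(x)-\frac{\ln|x|}{4\pi|x|^2}\,\ind_{\{1<|x|<e^{2\sqrt N}\}}\Big|\,dx=o(N)\quad\text{as }N\to\infty.
\end{equation*}
\end{theorem}

Our last theorem shows that neither $\alpha>0$ nor the smallness of $\lambda$ can be dropped from Theorem~\ref{thm:collapse}.

\begin{theorem}\label{thm:finite}
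\textup{(i)} Let $w$ satisfy \eqref{eq:w} with $\alpha=0$, and suppose that $w(x)\geq c/(1+|x|^2)$ with $c>0$. Then $I_N>0$ implies
\begin{equation*}
N\leq1+4c^{-1}\big(1+\lambda\|(1+|x|^2)V\|_\infty\big).
\end{equation*}
\textup{(ii)} Let $w$ satisfy \eqref{eq:w} with $a>0$, and suppose that $\supp V\subset B(0,a/8)$. For all sufficiently large $\lambda$, we have $E_N=E_1$ for every $N\geq1$.
\end{theorem}

Part (i) is a direct application of the multiplier argument of \cite{Lieb}. By part (ii), the same narrow well binds infinitely many hard discs when it is weak and only one when it is deep. Thus a transition between the two regimes discussed in \cite{CPS} does occur.

Section~\ref{sec:initial} contains the a priori estimates, and Section~\ref{sec:limit} studies the limiting problem on a single large scale. The four theorems are proved in Section~\ref{sec:proofs}.

\section{Localization and Initial Estimates}\label{sec:initial}

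Until the proof of Theorem~\ref{thm:finite} we take $0<\lambda\leq1$, which is no restriction because $V$ is arbitrary. Constants $c,C>0$ may depend on $V$ and $w$, but not on $N$, $\lambda$ or the length scale. All functions are real.

Ground states $\Psi$ are taken nonnegative, and $\Pb$ and $\Ex$ refer to the probability density $\Psi^2$. For a configuration $X$, we write $X^i$ for $X$ without $x_i$, and $W(x;X):=\sum_kw(x-x_k)$. On each $\cD_n$ we use the form $\cK:=q_n-E_N\|\cdot\|_2^2$ and its bilinear version. Thus $\cK(\Psi,\cdot)=0$ on $\cD_N$. For bounded Lipschitz $G$, the IMS formula reads
\begin{equation}\label{eq:ims}
\cK(G\Xi)=\cK(G^2\Xi,\Xi)+\int|\nabla G|^2\Xi^2.
\end{equation}

\begin{lemma}\label{lem:basic}
We have $I_N\geq0$, and a ground state exists if $I_N>0$. For every ground state $\Psi$ and all bounded Lipschitz functions $\chi(x)$ and $G(X)$ on $\R^2$ and $\R^{2(N-1)}$,
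\begin{equation}\label{eq:removal}
\iint G^2\Big(|\nabla_x(\chi\Psi)|^2+(W-\lambda V+I_N)\chi^2\Psi^2\Big)
\leq\iint\big(G^2|\nabla\chi|^2+\chi^2|\nabla G|^2\big)\Psi^2.
\end{equation}
These statements also hold for $\alpha=0$ and for $\lambda>1$.
\end{lemma}

\begin{proof}
Adding a distant, widely spread particle to a compactly supported trial state gives $E_N\leq E_{N-1}$.

Let $\Psi_n$ be a symmetric minimizing sequence. For large $R$, take $\chi^2+\eta^2=1$ with $\chi=1$ on $B(0,R)$, $\chi=0$ outside $B(0,2R)$, and gradients bounded by $C/R$. Then \eqref{eq:ims} gives
\begin{equation*}
I_N\|\eta(x_1)\Psi_n\|_2^2\leq\cK(\chi(x_1)\Psi_n)+\cK(\eta(x_1)\Psi_n)\leq\cK(\Psi_n)+CR^{-2}.
\end{equation*}
If $I_N>0$, the sequence is therefore tight. Rellich's theorem and lower semicontinuity give a minimizer.

Finally, \eqref{eq:ims} shows that $\cK(\chi G\Psi)$ equals the right side of \eqref{eq:removal}. Using $q_{N-1}\geq E_{N-1}$ in the variables $X$ proves \eqref{eq:removal}.
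\end{proof}

We next bound the number of particles on a given scale. For $r=e^t$ and $\langle x\rangle:=1+|x|$, set
\begin{equation*}
\zeta(x):=\min\big\{(\langle x\rangle/r)^2,(r/\langle x\rangle)^4\big\},\qquad S(X):=\frac1t\sum_i\zeta(x_i).
\end{equation*}
Since $|\nabla\zeta|^2\leq16\zeta/r^2$, we have $|\nabla S|^2\leq16S/(tr^2)$.

\begin{lemma}\label{lem:count}
There exist $r_1,C>0$ such that every ground state satisfies
\begin{equation}\label{eq:exp}
\Ex\exp\sqrt{t(1+S)}\leq e^{C\sqrt t}\quad\text{for }r\geq r_1.
\end{equation}
\end{lemma}

\begin{proof}
We use a rough form of Dyson's lemma (cf. \cite{Dyson,LY}). We may assume $b\leq1$. If $\bar u$ is the mean of $u$ on $B(y,b)$ and $L\geq2$, then $\int_{B(y,L)}|u-\bar u|^2\leq CL^2\ln L\int_{B(y,L)}|\nabla u|^2$. By \eqref{eq:w}, this gives
\begin{equation}\label{eq:dyson}
\int_{B(y,L)}\big(|\nabla u|^2+w(x-y)u^2\big)dx\geq\frac c{L^2\ln L}\int_{B(y,L)}u^2dx.
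\end{equation}

Set $D(x):=\min\{\langle x\rangle,r\}$. Let $\varepsilon>0$ be small, and let $r$ be large in terms of $\varepsilon$. Consider the maximal dyadic squares $Q$ whose side $L_Q$ is at most $\inf_Q\varepsilon D/\sqrt t$, and call those with $L_Q\geq2$ \emph{large}. On a large square, $L_Q$ is comparable to $\varepsilon D/\sqrt t$. The rest of the plane has area at most $Ct/\varepsilon^2$. We divide it into \emph{small} dyadic squares of a fixed side less than $b/2$.

Given $X$, call a point \emph{crowded} if it lies in a large square containing a point of $X$, or in a small square containing at least $\varepsilon^{-2}$ points of $X$. In each occupied large square choose one $y\in X$, and apply \eqref{eq:dyson} with $L=2L_Q\leq r$. These discs have bounded overlap. On crowded small squares we have $W\geq w_0\varepsilon^{-2}$. Hence, with $c$ independent of $\varepsilon$,
\begin{equation}\label{eq:crowded}
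\int\big(|\nabla u|^2+W(x;X)u^2\big)dx\geq\frac c{\varepsilon^2}\int_{\text{crowded}}\frac{u^2}{D^2}\,dx.
\end{equation}
In any configuration, the particles $x_i$ that are not crowded with respect to $X^i$ satisfy
\begin{equation}\label{eq:lonely}
\sum_{\text{not crowded}}\zeta(x_i)\leq\frac{Ct}{\varepsilon^2}\int\frac\zeta{D^2}\,dx+\frac{Ct}{\varepsilon^4}\leq\frac{Ct}{\varepsilon^4}.
\end{equation}

Apply \eqref{eq:removal} with
\begin{equation*}
\chi:=\min\{(\langle x\rangle/r)^2,(r/\langle x\rangle)^2\},\qquad G^2:=e^{\beta\sqrt{1+S}},\qquad0\leq\beta\leq\sqrt t.
\end{equation*}
We have $\chi^2/D^2=\zeta/r^2$, $|\nabla\chi|\leq2\chi/D$, $|\nabla G|\leq G/D$ and $V\leq C/D^2$. Moreover, $G(X^i)^2/G(X)^2\in[1/e,1]$. By symmetry, \eqref{eq:crowded} and \eqref{eq:lonely},
\begin{equation*}
c\varepsilon^{-2}\,\Ex\big[(S-C\varepsilon^{-4})G^2\big]\leq C\,\Ex[SG^2].
\end{equation*}
Fixing $\varepsilon$ small gives $\Ex[SG^2]\leq C\,\Ex G^2$. Thus $\frac d{d\beta}\ln\Ex e^{\beta\sqrt{1+S}}\leq C$ for $0\leq\beta\leq\sqrt t$, and integration proves \eqref{eq:exp}.
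\end{proof}

For integers $s\geq1$, let $n_s$ be the number of particles in $A_s:=\{e^s\leq|x|<e^{s+1}\}$, and let $n_0$ be the number in $B(0,e)$. Lemma~\ref{lem:count} with $r=\max\{e^s,r_1\}$ gives
\begin{equation}\label{eq:ns}
\Ex n_s^p\leq C_p(1+s)^p\quad\text{for }s\geq0,\ p\geq1.
\end{equation}

We often work \emph{in units of length $r=e^t$}. This means that $\Psi$, $w$ and $V$ are replaced by $r^N\Psi(r\,\cdot)$, $w_r:=r^2w(r\,\cdot)$ and $V_r:=r^2V(r\,\cdot)$, and $\cK$ is multiplied by $r^2$. The symbols $E_N$ and $I_N$ always keep their original meaning.

Let $\varphi\geq0$ be a nonzero radial solution of $2\Delta\varphi=w\varphi$ in $\{|x|>a\}$. We require that it be continuous and vanish for $|x|\leq a$ if $a>0$, and that it be regular at the origin if $a=0$. Then $p(s):=s\varphi'(s)$ satisfies $p'=sw\varphi/2\geq0$. Since $\varphi(s)\leq C+p(s)\ln s$ for large $s$, Gronwall's lemma and \eqref{eq:w} show that $p$ is bounded. We normalize $p(\infty)=1$, so that $\varphi(s)/\ln s\to1$. For $0<\ell\leq1$ with $\ln(1/\ell)=o(t)$, define
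\begin{equation*}
j(x):=\min\Big\{1,\frac{\varphi(r|x|)}{\varphi(r\ell)}\Big\},\qquad g:=\frac{4\pi p(r\ell)}{\varphi(r\ell)}=\frac{4\pi+o(1)}t.
\end{equation*}
Let $\sigma_y$ be the uniform probability measure on $\partial B(y,\ell)$. The function $j$ is Lipschitz, and for large $t$,
\begin{equation}\label{eq:scat}
-2\Delta j+w_r\ind_{\{|x|<\ell\}}j=g\sigma_0\ \text{ outside the hard core},\qquad|\nabla j|\leq\frac{g\ind_{\{|x|<\ell\}}}{4\pi|x|}.
\end{equation}
Consequently,
\begin{equation}\label{eq:scat2}
\int\big(2|\nabla j|^2+w_r\ind_{\{|x|<\ell\}}j^2\big)=g,\qquad\int(1-j^2)\leq g\ell^2.
\end{equation}
By \eqref{eq:w} we also have $w_r(x)\leq Cr^{-\alpha}|x|^{-2-\alpha}$ for $|x|\geq\ell$.

In two dimensions, $E_1<0$ for every $\lambda>0$, and $E_1\to0$ as $\lambda\to0$ (cf. \cite{Simon}). Write $E_1=-e^{-2\tau}$. The next lemma provides the first occupied scale.

\begin{lemma}\label{lem:seed}
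There exist $c_0,C_0>0$ and $0<c_1\leq1/4$ such that for all sufficiently small $\lambda$:
\begin{itemize}
\item[\textup{(i)}] $I_N\geq e^{-2\tau}/2$ for $1\leq N\leq c_0\tau+1$;
\item[\textup{(ii)}] for every ground state with $N>c_0\tau$, there is an integer $s_0$ with $|s_0-\tau|\leq C_0$ and $\Pb(n_{s_0}\geq c_1s_0)\geq c_1$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in units of length $r=e^\tau$ and write $B_R:=B(0,R)$. The operator $h:=-\Delta-\lambda V_r$ has lowest eigenvalue $-1$. Its normalized positive eigenfunction has the form $\psi_0=\gamma K_0(|\cdot|)*\nu$, where $K_0$ is the modified Bessel function and $\nu$ is a probability measure on $\supp V_r\subset B_{1/2}$. We have $\|\psi_0\|_p\leq C_p\gamma$ for $p<\infty$ and $\psi_0(x)\geq\gamma K_0(|x|+1)$. Hence $\gamma$ is bounded above and below, $\|\psi_0\|_p\leq C_p$, and $\psi_0\geq c$ on $B_2$.

Fix smooth cutoffs with $\chi^2+\eta^2=1$, $\chi=1$ on $B_1$ and $\chi=0$ outside $B_2$. We claim that
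\begin{equation}\label{eq:sob}
\|u\|_4^2\leq C\langle u,(h+2)u\rangle\quad\text{for }u\in H^1(\R^2).
\end{equation}
Indeed, for $v=u/\psi_0$ we have $\langle u,(h+2)u\rangle=\int\psi_0^2(|\nabla v|^2+v^2)$. This controls $\|v\|_{H^1(B_2)}^2$, and hence $\|u\|_{L^4(B_2)}^2\leq\|\psi_0\|_8^2\|v\|_{L^8(B_2)}^2$. By the IMS formula and $h\geq-1$, it also controls $\|\eta u\|_{H^1}^2$. This proves \eqref{eq:sob}.

The Hoffmann-Ostenhof inequality $\int|\nabla\sqrt\rho|^2\leq\int|\nabla\Psi|^2$ (cf. \cite{HO}) and \eqref{eq:sob} now give
\begin{equation}\label{eq:HO}
\langle\sqrt\rho,h\sqrt\rho\rangle\leq r^2E_N\leq0,\qquad\|\rho\|_2\leq CN.
\end{equation}

We prove (i) by induction. It holds for $N=1$. Given a ground state $\Psi$ with $N$ particles, take $\ell=1$ and, following \cite{Dyson}, set
\begin{equation*}
\Theta(x,X):=\psi_0(x)\Psi(X)\min_kj(x-x_k).
\end{equation*}
Put $\omega:=1-j^2+2|\nabla j|^2+w_rj^2$, so that $\|\omega\|_1\leq C/\tau$ by \eqref{eq:scat2}. The equations for $\psi_0$ and $\Psi$ and the IMS formula give
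\begin{equation*}
\cK(\Theta)\leq-1+\iint\psi_0(x)^2\omega(x-y)\rho(y)\,dx\,dy\leq-1+\|\psi_0\|_4^2\|\omega\|_1\|\rho\|_2\leq-1+\frac{CN}\tau.
\end{equation*}
This is at most $-1/2$ if $N\leq c_0\tau$ and $c_0$ is small. Since $\|\Theta\|_2\leq1$, we obtain $r^2I_{N+1}\geq1/2$. Lemma~\ref{lem:basic} supplies the next ground state, and (i) follows.

Let $N>c_0\tau$ and $\mu:=\int_{B_2}\rho$. By (i), $r^2E_N\leq-c_0\tau/2$. The IMS formula gives $\langle\sqrt\rho,h\sqrt\rho\rangle\geq-C\mu$, so $\mu\geq c\tau$ by \eqref{eq:HO}. Next, \eqref{eq:removal} with $G=1$ gives $\langle\chi\sqrt\rho,h\chi\sqrt\rho\rangle\leq C\mu$. Hence $\|\rho\|_{L^2(B_1)}\leq C\mu$ by \eqref{eq:sob}, and $\int_{B_\delta}\rho\leq\mu/2$ for a fixed $\delta>0$. Therefore $\Ex n_{s_0}\geq cs_0$ for some $s_0$ with $|s_0-\tau|\leq C_0$. The Paley--Zygmund inequality and \eqref{eq:ns} with $p=2$ prove (ii).
\end{proof}

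\section{The Limiting Gross--Pitaevskii Problem}\label{sec:limit}

Throughout this section we work in units of length $r=e^t$, with $t$ large. Set $\Omega:=\R^2\setminus\{0\}$ and associate with a configuration the measure $m_X:=t^{-1}\sum_i\delta_{x_i}$ on $\Omega$. Some statements require that
\begin{equation}\label{eq:small}
t\,e^{2t}I_{N+1}\leq1.
\end{equation}
The aim of the section is the following result.

\begin{proposition}\label{prop:limit}
Let $t_n\to\infty$, and let $\Psi_n$ be ground states with arbitrary particle numbers and couplings $\lambda_n\leq1$. Let $\mathcal B_n$ be events with $\Pb(\mathcal B_n)\geq t_n^{-3/2}$. Along a subsequence there are $X_n\in\mathcal B_n$ such that $m_{X_n}\to\varrho(x)dx$ vaguely on $\Omega$, where
\begin{equation}\label{eq:upper}
0\leq\varrho(x)\leq\frac1{4\pi|x|^2}.
\end{equation}
If \eqref{eq:small} holds for every $n$, then moreover
\begin{equation}\label{eq:deficit}
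\int_{|x|>1}\Big(\frac1{4\pi|x|^2}-\varrho\Big)dx\leq C_*\Big(\int_{1<|x|<e}\varrho\,dx\Big)^{-1/2},
\end{equation}
where $C_*$ is a universal constant.
\end{proposition}

We first introduce the weights that select a rare event. Let $\zeta_0(x):=\frac1{16}\min\{|x|^2,|x|^{-4}\}$, so that $\int\zeta_0\,dm_X\leq S(X)$. Choose $\phi_i\in C_c^\infty(\Omega)$ with $|\phi_i|+|\nabla\phi_i|\leq\zeta_0$ and with dense span in $C_c(\Omega)$. Put
\begin{equation*}
d(m,m'):=\sum_{i\geq1}2^{-i}\min\Big\{1,\Big|\int\phi_i\,d(m-m')\Big|\Big\}.
\end{equation*}
This metrizes vague convergence on each of the compact sets $\{m\geq0:\int\zeta_0\,dm\leq C\}$. We call $F$ \emph{admissible} if, for some measure $m_*$,
\begin{equation*}
F(X)=e^{-\beta d(m_X,m_*)},\qquad0\leq\beta\leq2\ln^2t,\qquad Z:=\Ex F^2\geq t^{-4}.
\end{equation*}
Such a weight is defined for every particle number, and $F=1$ is admissible. We have
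\begin{equation}\label{eq:F}
\frac{F(x,X)}{F(X)}=1+O\Big(\frac\beta t\Big),\qquad|\nabla_kF|\leq\frac\beta tF,\qquad|\nabla F|^2\leq\frac{\beta^2}tSF^2.
\end{equation}

Fix $f,f'\in C_c^\infty(\Omega)$ and an open annulus $A\Subset\Omega$ containing their supports. Constants may now depend on $f$, $f'$ and $A$. Set
\begin{equation*}
\cN(X):=1+\sum_k\ind_A(x_k),\qquad Y(X):=\sum_k(1+|x_k|)^{-2-\alpha},
\end{equation*}
and write $|\nabla_A\Xi|^2:=\sum_k\ind_A(x_k)|\nabla_k\Xi|^2$. Note that $\cN\leq Ct(1+S)$. For admissible $F$ and every $p\geq1$,
\begin{equation}\label{eq:mom}
\Ex[F^2(1+S)^p]\leq C_pZ,\qquad\int F^2(1+S)^p|\nabla_A\Psi|^2\leq C_ptZ,\qquad\Ex Y^p\leq C_pt^{2p}.
\end{equation}
Indeed, by \eqref{eq:exp} the event $\{S>C\}$ contributes at most $C_pe^{-\sqrt t}\leq C_pZ$ to the first expectation, if $C$ is large. The second bound follows from the first and from \eqref{eq:removal}, with $G=F(1+S)^{p/2}$ and $\chi\in C_c^\infty(\Omega)$ equal to one on $A$. The third follows from \eqref{eq:ns} and $Y\leq\sum_sn_s\min\{1,e^{2(t-s)}\}$.

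\subsection{Adding and Removing a Particle}

Take $\ell:=\exp(-\ln^2t)$ in the definition of $j$, and set
\begin{equation*}
J(x;X):=\prod_kj(x-x_k),\qquad M(x;X):=f(x)J(x;X).
\end{equation*}
For $u\in H^1(A)$, define
\begin{equation*}
L_f(u;X):=-\int u\Delta f\,dx+g\sum_k\int fu\,d\sigma_{x_k}.
\end{equation*}
Since $\|\sigma_y\|_{H^{-1}}^2\leq C\ln(1/\ell)$, we have
\begin{equation}\label{eq:trace}
\int|u\Delta f|\,dx+g\sum_k\int|fu|\,d\sigma_{x_k}\leq C(1+S(X))\ln t\,\|u\|_{H^1(A)}.
\end{equation}
The next lemma shows that the factor $J$ converts the true interaction into $L_f$.

\begin{lemma}\label{lem:comm}
For $\Xi\in\cD_n$ and $\Theta\in\cD_{n+1}$,
\begin{equation}\label{eq:comm}
\Big|\cK(M\Xi,\Theta)-\cK\Big(\Xi,\int M\Theta\,dx\Big)-\int\Xi(X)L_f(\Theta(\cdot,X);X)\,dX\Big|\leq C\ell^{1/6}\|\Xi\|_*\|\Theta\|_{**},
\end{equation}
where
\begin{equation*}
\|\Xi\|_*:=\big\|(\cN^2+Y)|\Xi|+\cN^2|\nabla_A\Xi|\big\|_2,\qquad\|\Theta\|_{**}^2:=\int\|\Theta(\cdot,X)\|_{H^1(A)}^2dX.
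\end{equation*}
\end{lemma}

\begin{proof}
The function $M$ is bounded, Lipschitz and zero on the hard cores. Hence $M\Xi\in\cD_{n+1}$ and $\int M\Theta\,dx\in\cD_n$. Since $fV_r=0$, the difference of the two forms in \eqref{eq:comm} is
\begin{equation*}
\mathcal C:=\iint\Big(\Xi\nabla_xM\cdot\nabla_x\Theta+\sum_k\nabla_kM\cdot(\Xi\nabla_k\Theta-\Theta\nabla_k\Xi)+WM\Xi\Theta\Big).
\end{equation*}
Write $j_k$, $\nabla j_k$ and $w_k$ for $j$, $\nabla j$ and $w_r$ evaluated at $x-x_k$. Let $J^k$ and $J^{kl}$ denote $J$ with the indicated factors omitted. Then
\begin{equation*}
\mathcal C=\iint\Xi J\nabla f\cdot\nabla_x\Theta+\sum_k\iint fJ^k\Big(\nabla j_k\cdot\big(\Xi(\nabla_x-\nabla_k)\Theta+\Theta\nabla_k\Xi\big)+w_kj_k\Xi\Theta\Big).
\end{equation*}
The function $\xi:=fJ^k\Xi\Theta$ belongs to $W^{1,1}$ and vanishes on the hard cores. By \eqref{eq:scat},
\begin{equation*}
\iint\big(\nabla j_k\cdot(\nabla_x-\nabla_k)\xi+w_k\ind_{\{|x-x_k|<\ell\}}j_k\xi\big)=g\iint\xi\,d\sigma_{x_k}dX.
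\end{equation*}
Inserting this and integrating the first term of $\mathcal C$ by parts, we obtain
\begin{equation}\label{eq:exact}
\begin{aligned}
\mathcal C={}&-\iint\Xi\Theta J\Delta f+g\sum_k\iint fJ^k\Xi\Theta\,d\sigma_{x_k}dX+\sum_k\iint w_k\ind_{\{|x-x_k|\geq\ell\}}M\Xi\Theta\\
&+2\sum_k\iint J^k\Theta\,\nabla j_k\cdot(f\nabla_k\Xi-\Xi\nabla f)-\sum_{k\neq l}\iint fJ^{kl}\Xi\Theta\,\nabla j_k\cdot\nabla j_l.
\end{aligned}
\end{equation}

Fix $X$, and set $H:=\|\Theta(\cdot,X)\|_{H^1(A)}$ and
\begin{equation*}
P(X):=\sum_{k\neq l}\ind_A(x_k)\ind_A(x_l)\,|x_k-x_l|^{-1/2}\ind_{\{|x_k-x_l|<2\ell\}}.
\end{equation*}
We estimate the five $x$-integrals in \eqref{eq:exact}, using $H^1(A)\subset L^p(A)$ for $p<\infty$.
\begin{enumerate}
\item Replacing $J$ by $1$ costs at most $C\ell\cN H|\Xi|$, because $\{J\neq1\}\cap\supp f$ has area at most $\pi\cN\ell^2$.
\item Replacing $J^k$ by $1$ affects only those $k$ for which another particle lies within $2\ell$ of $x_k$. Each costs at most $CH|\Xi|\ln t$, so the total is at most $CPH|\Xi|$.
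\item The third term is at most $Cr^{-\alpha}\ell^{-3}YH|\Xi|\leq C\ell YH|\Xi|$.
\item The fourth is at most $C\ell^{1/3}\cN H(|\Xi|+|\nabla_A\Xi|)$, because $\|\nabla j\|_{3/2}\leq C\ell^{1/3}$.
\item The fifth is at most $CPH|\Xi|$. Indeed, $\nabla j_k\cdot\nabla j_l$ vanishes unless $|x_k-x_l|<2\ell$, and its $L^{4/3}$ norm is at most $C|x_k-x_l|^{-1/2}$.
\end{enumerate}
Finally, H\"older's and Sobolev's inequalities give
\begin{equation*}
\int_A|x-y|^{-1}\ind_{\{|x-y|<2\ell\}}u(x)^2dx\leq C\ell^{1/3}\|u\|_{H^1(A)}^2.
\end{equation*}
We apply this to $\Xi$ in the variable $x_k\in A$, after using the Cauchy--Schwarz inequality on the sum defining $P$. This yields $\|P\Xi\|_2\leq C\ell^{1/6}\|\Xi\|_*$. Integration over $X$ now proves \eqref{eq:comm}.
\end{proof}

For a ground state $\Psi$ and an admissible weight $F$, define
\begin{equation*}
Q(f',f):=N\int F(X)^2\Big(\int f'(y)\Psi(y,X)\,dy\Big)L_f(\Psi(\cdot,X);X)\,dX.
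\end{equation*}
Its natural size is $tZ$. We show that it is much smaller.

\begin{lemma}\label{lem:Q}
We have $Q(f,f)\leq CZ\ln^4t$. If \eqref{eq:small} holds and $F^2$ is also admissible, then $|Q(f',f)|\leq C\sqrt Z\ln^4t$.
\end{lemma}

\begin{proof}
Define states with $N-1$ and $N+1$ particles by
\begin{equation*}
\Psi_f^-(X):=\sqrt N\int M(x;X)\Psi(x,X)\,dx,\qquad\Psi_f^+(X):=\frac1{\sqrt{N+1}}\sum_iM(x_i;X^i)\Psi(X^i).
\end{equation*}
The Cauchy--Schwarz inequality and \eqref{eq:mom} give
\begin{equation}\label{eq:norms}
\int F^2(1+S)(\Psi_f^\pm)^2\leq C\,\Ex[F^2(1+S)\cN]\leq CtZ.
\end{equation}
We also note that $\ell^ct^C=O(Z)$ for all fixed $c,C>0$.

\emph{Removal.} Apply Lemma~\ref{lem:comm} with $\Xi=F^2\Psi_{f'}^-$ and $\Theta=\sqrt N\Psi$. The first form in \eqref{eq:comm} vanishes. Since $\|\nabla j\|_2\leq1$, we have
\begin{equation*}
\Xi^2\leq CN\int_A\Psi(y,X)^2dy,\qquad|\nabla_k\Xi|^2\leq CN\int_A\big(\Psi^2+|\nabla_k\Psi|^2\big)(y,X)\,dy.
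\end{equation*}
By symmetry, the operation $N\int_Ady$ produces a factor at most $\cN$ after integration over $X$. Hence $\|\Xi\|_*\|\Theta\|_{**}\leq t^C$ by \eqref{eq:mom}. In the main term, replacing $J$ by $1$ inside $\Psi_{f'}^-$ costs at most $\ell t^C$, by the area bound in item 1 above and \eqref{eq:trace}. Therefore
\begin{equation}\label{eq:minus}
\cK(F^2\Psi_{f'}^-,\Psi_f^-)=-Q(f',f)+O(Z).
\end{equation}

\emph{Addition.} By symmetry, $\cK(\Psi_f^+,F^2\Psi_f^+)=\cK(M\Psi,\Theta)$, where
\begin{equation}\label{eq:Theta}
\Theta(x,X):=F(x,X)^2\Big(M(x;X)\Psi(X)+\sum_iM(x_i;x,X^i)\Psi(x,X^i)\Big).
\end{equation}
Apply Lemma~\ref{lem:comm} with $\Xi=\Psi$. This time the second form vanishes. The sum in \eqref{eq:Theta} has at most $\cN$ nonzero terms. Using $\|\nabla j\|_2\leq1$ again, we find
\begin{equation*}
\|\Theta\|_{**}^2\leq C\int\cN^3(\Psi^2+|\nabla_A\Psi|^2)\leq t^C.
\end{equation*}
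Thus the error in \eqref{eq:comm} is $O(Z)$. The first summand in \eqref{eq:Theta} contributes at most $C\,\Ex[F^2(1+g\cN)]\leq CZ$ to the main term. The other summands contribute
\begin{equation*}
N\iint f(y)\Psi(y,X')\,L_f\Big(F(\cdot,y,X')^2J(y;\cdot,X')\Psi(\cdot,X');(y,X')\Big)\,dy\,dX'.
\end{equation*}
Three changes turn this expression into $Q(f,f)$.
\begin{itemize}
\item We drop the circle centered at $y$ from $L_f$. By Young's convolution inequality, this costs at most $Cg\,\Ex[F^2\cN]\leq CZ$.
\item We replace $J$ by $1$. Integrating first in $y$ and using \eqref{eq:trace}, we see that this costs at most $\ell t^C$.
\item We replace $F(\cdot,y,X')$ by $F(X')$. By \eqref{eq:F}, \eqref{eq:mom} and \eqref{eq:trace}, this costs at most $C(\beta/t)(\ln t)\,tZ$.
\end{itemize}
Hence
\begin{equation}\label{eq:plus}
\cK(F^2\Psi_f^+,\Psi_f^+)=Q(f,f)+O(Z\ln^3t).
\end{equation}

\emph{Conclusion.} Combining \eqref{eq:ims}, \eqref{eq:F}, \eqref{eq:norms}, \eqref{eq:minus} and \eqref{eq:plus}, we get
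\begin{equation*}
\cK(F\Psi_f^\pm)=\pm Q(f,f)+O(Z\ln^4t).
\end{equation*}
Since $\cK\geq0$ on $\cD_{N-1}$, the first assertion follows.

Under \eqref{eq:small} we have $\cK\geq-1/t$ on $\cD_{N+1}$, so $\cK(F\Psi_f^+)\geq-CZ$ by \eqref{eq:norms}. Consequently, every admissible weight satisfies
\begin{equation*}
\cK(F\Psi_f^-)\leq C\ln^4t\ \Ex F^2.
\end{equation*}
We use this for the weights $F^2$ and $1$. The Cauchy--Schwarz inequality for the nonnegative form $\cK$ on $\cD_{N-1}$ gives
\begin{equation*}
|\cK(F^2\Psi_{f'}^-,\Psi_f^-)|\leq C\ln^4t\,(\Ex F^4)^{1/2}\leq C\sqrt Z\ln^4t.
\end{equation*}
Together with \eqref{eq:minus}, this proves the second assertion.
\end{proof}

\subsection{Comparison with the Singular Solution}

Let $\mathcal H$ be a real, separable, infinite-dimensional Hilbert space. For a function $\Phi$ with values in a Hilbert space, we write $\Phi(f):=\int f\Phi\,dx$.

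\begin{lemma}\label{lem:field}
In the setting of Proposition~\ref{prop:limit}, along a subsequence there are $X_n\in\mathcal B_n$ and $\Phi\in H^1_{\rm loc}(\Omega;\mathcal H)$ such that $m_{X_n}\to\varrho\,dx$ vaguely, where $\varrho:=\|\Phi\|^2$. Moreover, $\langle\Phi(x),\Phi(y)\rangle\geq0$ almost everywhere, and
\begin{equation}\label{eq:sub}
\langle\Phi(f),\Phi(-\Delta f+4\pi\varrho f)\rangle\leq0\quad\text{for all }f\in C_c^\infty(\Omega).
\end{equation}
If \eqref{eq:small} holds for every $n$, then $\Delta\Phi=4\pi\varrho\Phi$ in $\Omega$.
\end{lemma}

\begin{proof}
We omit the index on $t_n$ and $N_n$.

\emph{Choice of the weight.} By \eqref{eq:exp}, $m_X$ lies in a fixed compact set $\{\int\zeta_0\,dm\leq C\}$, except with probability at most $e^{-\sqrt t}$. Choose $\delta_n\to0$ so slowly that $\delta_n\geq(\ln t)^{-2}$ and this set is covered by at most $t^{1/8}$ sets of diameter $\delta_n$. Then some $X_n\in\mathcal B_n$, with $m_{X_n}$ in the compact set, satisfies
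\begin{equation*}
\Pb\big(d(m_X,m_{X_n})\leq\delta_n\big)\geq t^{-7/4}.
\end{equation*}
We may assume that $m_{X_n}\to m_\infty$. Define $F$ with $m_*=m_{X_n}$ and $\beta=\delta_n^{-1/2}\ln t\leq\ln^2t$. For large $n$,
\begin{equation}\label{eq:Z}
Z\geq t^{-7/4-2\sqrt{\delta_n}}\geq t^{-15/8},
\end{equation}
so $F$ and $F^2$ are admissible. For each $\delta>0$ we have $e^{-2\beta\delta}/Z\to0$. Thus, under the law $F^2\Psi^2/Z$, the measure $m_X$ converges in probability to $m_\infty$. By \eqref{eq:mom}, all moments of $S$ remain bounded under this law.

\emph{Compactness.} Define $\Phi_n(x)\in L^2(\R^{2(N-1)})$ by
\begin{equation*}
\Phi_n(x)(X):=\Big(\frac N{tZ}\Big)^{1/2}F(X)\Psi_n(x,X).
\end{equation*}
By \eqref{eq:F} and \eqref{eq:mom}, $\Phi_n$ is bounded in $H^1_{\rm loc}(\Omega)$, and $\|\Phi_n\|^2dx\to m_\infty$ vaguely.

Take a sequence $(f_i)$ dense in $C_c^\infty(\Omega)$. By Gram--Schmidt, we can map the closed span of the vectors $\Phi_n(f_i)$ isometrically into $\mathcal H$ so that $\Phi_n(f_i)$ lies in the span of the first $i$ basis vectors. Along a subsequence, each $\Phi_n(f_i)$ then converges in norm. The $H^1$ bound now gives $\Phi_n\to\Phi$ in $L^p_{\rm loc}(\Omega;\mathcal H)$ for all $p<\infty$. Hence $m_\infty=\|\Phi\|^2dx$. Since $\Psi_n\geq0$, we also have $\langle\Phi(x),\Phi(y)\rangle\geq0$.

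\emph{The interaction term.} We claim that
\begin{equation}\label{eq:Qlimit}
\frac{Q(f',f)}{tZ}\longrightarrow\langle\Phi(f'),\Phi(-\Delta f+4\pi\varrho f)\rangle.
\end{equation}
Only the circle terms in $L_f$ need attention. Let $\theta_\eta$ be a radial mollifier supported in $B(0,\eta)$, where $\eta$ is small and fixed. Write $\sigma_0-\theta_\eta=-\operatorname{div}\mathcal E$ with $\mathcal E$ radial. Then $|\mathcal E(x)|\leq C\ind_{\{|x|<\eta\}}/\max\{|x|,\ell\}$, and hence
\begin{equation*}
\int|\mathcal E|^2\leq C\ln^2t,\qquad\int|\mathcal E(x)||\mathcal E(x-z)|\,dx\leq C\eta^{1/2}|z|^{-1/2}.
\end{equation*}
With sums restricted to particles in $A$, it follows that
\begin{equation*}
\Big\|g\sum_k\mathcal E(\cdot-x_k)\Big\|_2^2\leq T(X):=\frac C{t^2}\Big(\cN\ln^2t+\eta^{1/2}\sum_{k\neq l}|x_k-x_l|^{-1/2}\Big).
\end{equation*}
Sobolev's inequality in $x_k\in A$, together with \eqref{eq:F} and \eqref{eq:mom}, gives
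\begin{equation*}
\Ex\Big[F^2\cN\sum_{k\neq l}|x_k-x_l|^{-1/2}\Big]\leq C\int F^2\big(\cN^3\Psi^2+\cN^2|\nabla_A\Psi|^2\big)\leq Ct^3Z.
\end{equation*}
Therefore, replacing every $\sigma_{x_k}$ by $\theta_\eta(\cdot-x_k)$ changes $Q/(tZ)$ by at most
\begin{equation*}
\|\nabla(f\Phi_n)\|_2\Big(\int\Phi_n(f')^2\,T\,dX\Big)^{1/2}\leq C\Big(\frac{\Ex[F^2\cN T]}{tZ}\Big)^{1/2}\leq C\eta^{1/4}+o(1).
\end{equation*}
After this replacement, the potential in $L_f$ is $gt\,\theta_\eta*m_X$. Its uniform distance on $\supp f$ from $4\pi\theta_\eta*\varrho$ tends to zero in every moment under $F^2\Psi^2/Z$. Removing one particle changes it by $O(\eta^{-2}/t)$. So we may replace it by $4\pi\theta_\eta*\varrho$. Letting $n\to\infty$ and then $\eta\to0$ proves \eqref{eq:Qlimit}.

Lemma~\ref{lem:Q} now gives \eqref{eq:sub}. Under \eqref{eq:small}, the same lemma and \eqref{eq:Z} give $|Q|/(tZ)\leq Ct^{-1/16}\ln^4t$. Then $\Phi(-\Delta f+4\pi\varrho f)$ is orthogonal to every $\Phi(f')$. It lies in their closed span, so it vanishes.
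\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:limit}]
Let $\Phi$ be as in Lemma~\ref{lem:field}, and set $\Phi_\eta:=\theta_\eta*\Phi$. Taking translates of $\theta_\eta$ for $f$ in \eqref{eq:sub}, we obtain
\begin{equation*}
\Delta\sqrt{\|\Phi_\eta\|^2+\varepsilon}\geq\frac{\langle\Phi_\eta,\Delta\Phi_\eta\rangle}{\sqrt{\|\Phi_\eta\|^2+\varepsilon}}\geq\frac{4\pi\langle\Phi_\eta,\theta_\eta*(\varrho\Phi)\rangle}{\sqrt{\|\Phi_\eta\|^2+\varepsilon}}.
\end{equation*}
Letting $\eta\to0$ and then $\varepsilon\to0$ shows that $z:=\sqrt{4\pi\varrho}$ satisfies $\Delta z\geq z^3$ in $\Omega$. In particular, $z$ is locally bounded.

We use the argument of Keller and Osserman \cite{Keller,Osserman}. For $R<|x_0|$, the function $\sqrt8R/(R^2-|x-x_0|^2)$ is a supersolution in $B(x_0,R)$ that is infinite on the boundary. Hence $z\leq\sqrt8/|x|$. For every $\delta>0$, the function
\begin{equation*}
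|x|^{-1}+\delta\big(|x|^{-1/2}+|x|^{-3/2}\big)
\end{equation*}
is a supersolution in $\Omega$ and exceeds $\sqrt8/|x|$ near zero and near infinity. The comparison principle gives $z\leq1/|x|$, which is \eqref{eq:upper}.

Now assume \eqref{eq:small} and $\mu:=\int_{1<|x|<e}\varrho>0$. Since $\Delta\Phi=z^2\Phi$, the function $\Phi$ is continuous. Choose $x_0$ with $1\leq|x_0|\leq e$ and $\|\Phi(x_0)\|\geq c\sqrt\mu$, and set
\begin{equation*}
u(x):=\frac{\langle\Phi(x_0),\Phi(x)\rangle}{\|\Phi(x_0)\|}.
\end{equation*}
Then $\Delta u=z^2u$ and $0\leq u\leq(4\pi)^{-1/2}|x|^{-1}$. Let a bar denote the mean over the circle $|x|=e^s$, and put $v(s):=e^s\bar u$. In polar coordinates,
\begin{equation*}
v''-2v'=-\Gamma,\qquad\Gamma(s):=e^s\,\overline{(1-|x|^2z^2)u}\in[0,v(s)].
\end{equation*}
As $v$ is bounded, we have $v'(s)=\int_s^\infty e^{2(s-s')}\Gamma(s')\,ds'\geq0$. Hence
\begin{equation*}
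\int_0^\infty\Gamma\,ds\leq v'(0)+2\sup v\leq1.
\end{equation*}
Since $z^2\leq|x|^{-2}$, Harnack's inequality (cf. \cite[Theorem~8.20]{GT}) holds on dyadic annuli with a universal constant. It gives $u\geq c\bar u$ on every circle and $v(0)\geq cu(x_0)\geq c\sqrt\mu$. As $v$ is nondecreasing,
\begin{equation*}
\Gamma(s)\geq c\sqrt\mu\,\big(1-\overline{|x|^2z^2}\big)\quad\text{for }s\geq0.
\end{equation*}
The left side of \eqref{eq:deficit} equals $\frac12\int_0^\infty(1-\overline{|x|^2z^2})\,ds$. This proves \eqref{eq:deficit}.
\end{proof}

\section{Proof of Theorems~\ref{thm:collapse}--\ref{thm:finite}}\label{sec:proofs}

We return to the original units. Let $c_0,C_0,c_1$ be as in Lemma~\ref{lem:seed}, and set
\begin{equation*}
C_1:=C_*c_1^{-1/2}+1,\qquad\rho_\infty(x):=\frac{\ln|x|}{4\pi|x|^2}\ind_{\{|x|>1\}}.
\end{equation*}
Call an integer $s$ \emph{occupied} if $n_s\geq c_1s$. For $L\in\mathbb N$, define the event
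\begin{equation*}
\mathcal B(s,L):=\big\{s\text{ is occupied and }n_{s+1}+\dots+n_{s+L}\leq(L/2-C_1)s\big\}.
\end{equation*}

\begin{lemma}\label{lem:step}
\textup{(i)} For every $L$ there is $T(L)$ such that every ground state satisfies
\begin{equation*}
\Pb(\mathcal B(s,L))\leq s^{-3/2}\quad\text{whenever }s\geq T(L)\text{ and }se^{2s}I_{N+1}\leq1.
\end{equation*}
\textup{(ii)} We have $\int_{A_s}[\rho-\rho_\infty]_+dx=o(s)$ as $s\to\infty$, uniformly over all ground states.
\end{lemma}

\begin{proof}
If (i) fails, apply Proposition~\ref{prop:limit} with $t=s$ to a sequence of counterexamples. The limit is absolutely continuous, so the masses of annuli converge. Thus
\begin{equation*}
\int_{1<|x|<e}\varrho\,dx\geq c_1,\qquad\int_{e<|x|<e^{L+1}}\varrho\,dx\leq\frac L2-C_1.
\end{equation*}
The function $1/(4\pi|x|^2)$ has mass $L/2$ on the second annulus. This contradicts \eqref{eq:deficit}.

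For (ii), take any sequence of ground states and integers $s\to\infty$, and set $\tilde\rho(x):=s^{-1}e^{2s}\rho(e^sx)$. By \eqref{eq:mom} with $F=1$, the functions $\sqrt{\tilde\rho}$ are bounded in $H^1_{\rm loc}(\Omega)$. Hence $\tilde\rho$ converges in $L^1_{\rm loc}(\Omega)$ along a subsequence. For $0\leq\phi\in C_c(\Omega)$ and $\varepsilon>0$, Proposition~\ref{prop:limit} and \eqref{eq:upper} show that
\begin{equation*}
\Pb\Big(\int\phi\,dm_X\geq\int\frac{\phi\,dx}{4\pi|x|^2}+\varepsilon\Big)\longrightarrow0.
\end{equation*}
The variable $\int\phi\,dm_X$ has mean $\int\phi\tilde\rho$ and bounded second moment. The limit of $\tilde\rho$ is therefore at most $1/(4\pi|x|^2)$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
Fix an integer $L_0\geq6C_1$. Choose $T_0\geq\max\{T(L_0),3L_0\}$ with $\sum_{s\geq T_0}s^{-3/2}<c_1/2$. Choose $\lambda_0\leq1$ so small that Lemma~\ref{lem:seed} applies and $\tau-C_0\geq T_0$ for all $\lambda\leq\lambda_0$.

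Suppose that $s\geq T_0$ is occupied and $\mathcal B(s,L_0)$ does not occur. Then some $s'\in(s,s+L_0]$ satisfies $n_{s'}\geq s/3\geq s'/4\geq c_1s'$. In other words,
\begin{equation}\label{eq:chain}
\text{one of }s+1,\dots,s+L_0\text{ is occupied.}
\end{equation}

Assume that the theorem fails, and let $N$ be the smallest integer with $I_{N+1}=0$. By Lemma~\ref{lem:seed}(i), we have $N>c_0\tau$. Since $I_N>0$, there is a ground state with $N$ particles. Lemma~\ref{lem:step}(i) applies to it for all $s\geq T_0$. By Lemma~\ref{lem:seed}(ii), with positive probability $s_0$ is occupied and none of the events $\mathcal B(s,L_0)$ with $s\geq T_0$ occurs. By \eqref{eq:chain}, such a configuration has infinitely many occupied annuli. This is impossible with $N$ particles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
We begin with the upper bound, for which we may assume $I_N>0$. Fix $R_1\geq e$ with $\supp V\subset B(0,R_1)$, and set $R:=\max\{I_N^{-1/2},R_1\}$. Apply \eqref{eq:removal} with $G=1$ and $\chi=\min\{1,[|x|/R-1]_+\}$. This gives
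\begin{equation*}
I_N\int_{|x|>2R}\rho\,dx\leq R^{-2}\int_{R<|x|<2R}\rho\,dx.
\end{equation*}
Since $I_N\geq R^{-2}$, we deduce from \eqref{eq:ns} and Lemma~\ref{lem:step}(ii) that
\begin{equation}\label{eq:tail}
\int_{|x|>R}\rho\,dx\leq C\ln R,\qquad\int_{|x|<R}[\rho-\rho_\infty]_+dx\leq C+o(\ln^2R).
\end{equation}
Moreover, $\int_{|x|<R}\rho_\infty=\frac14\ln^2R$. Hence $R\to\infty$ as $N\to\infty$, and $N\leq(\frac14+o(1))\ln^2R$. This is the upper bound in \eqref{eq:law}. It did not use the smallness of $\lambda$.

For the lower bound, fix $\lambda\leq\lambda_0$. Let $s_N$ be the largest integer with $s_Ne^{2s_N}I_{N+1}\leq1$. By Theorem~\ref{thm:collapse} and the upper bound, $s_N$ is finite and tends to infinity, and
\begin{equation}\label{eq:sN}
\ln(1/I_{N+1})=(2+o(1))s_N.
\end{equation}
Fix $L\geq L_0$ and an integer $T_1\geq\max\{T(L),\tau+C_0\}$. For large $N$, Lemmas~\ref{lem:seed} and \ref{lem:step} show that the following statements hold together with positive probability:
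\begin{itemize}
\item $s_0$ is occupied;
\item $\mathcal B(s,L_0)$ does not occur for $T_0\leq s\leq s_N$;
\item $\mathcal B(s,L)$ does not occur for $T_1\leq s\leq s_N$.
\end{itemize}
Consider such a configuration. By \eqref{eq:chain}, any $L_0$ consecutive integers in $[T_1,s_N]$ include an occupied one. Divide $[T_1,s_N]$ into blocks of $L_0+L$ consecutive integers, discarding the remainder. A block starting at $u$ contains an occupied $s$ together with $s+1,\dots,s+L$. Its annuli therefore hold at least $(L/2-C_1)u$ particles. Summing over the blocks gives
\begin{equation*}
N\geq(1-o(1))\,\frac{L/2-C_1}{L+L_0}\cdot\frac{s_N^2}2.
\end{equation*}
Letting $N\to\infty$ and then $L\to\infty$, we obtain $s_N\leq(2+o(1))\sqrt N$. Together with \eqref{eq:sN}, this proves the lower bound in \eqref{eq:law}.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:density} and \ref{thm:finite}}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
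Let $\rho_*$ be the restriction of $\rho_\infty$ to $B(0,e^{2\sqrt N})$, so that $\int\rho_*=N$. By Theorem~\ref{thm:energy}, the radius in \eqref{eq:tail} satisfies $\ln R=(2+o(1))\sqrt N$. The mass of $\rho_\infty$ between the radii $R$ and $e^{2\sqrt N}$ is therefore $o(N)$. Thus \eqref{eq:tail} gives $\int[\rho_N-\rho_*]_+=o(N)$. The two densities have the same mass, so $\|\rho_N-\rho_*\|_1=o(N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
(i) Use \eqref{eq:removal} with $G=1$ and $\chi=\min\{(1+|x|^2)^{1/2},L\}$, and let $L\to\infty$. Since $|\nabla\chi|\leq1$,
\begin{equation*}
\Ex\sum_{i<k}(2+|x_i|^2+|x_k|^2)\,w(x_i-x_k)\leq N\big(1+\lambda\|(1+|x|^2)V\|_\infty\big).
\end{equation*}
Every summand on the left is at least $c/2$, which proves (i).

(ii) By scaling we may take $a=2$, so that $\supp V\subset B(0,1/4)$. Let $h:=-\Delta-\lambda V$ have positive ground state $\psi_0$ with eigenvalue $E_1=-\kappa^2$. For large $\lambda$ we have $\kappa^2\geq c\lambda$. The function $\psi_0$ is the convolution of $K_0(\kappa|\cdot|)$ with a positive measure on $B(0,1/4)$, and $e^sK_0(s)$ is decreasing. Hence
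\begin{equation}\label{eq:ratio}
\psi_0(x)\leq e^{-\kappa(|x|-1)}\psi_0(y)\quad\text{for }|x|\geq3/2,\ |y|\leq1/2.
\end{equation}
Fix a smooth function $u$ with $1/2\leq u\leq3$ and $u=3-1/|x|$ for $|x|\geq1/2$. Then $hu=|x|^{-3}$ for $|x|\geq1/2$, and $|hu|\leq C(1+\lambda)$ everywhere. The positive function $\Upsilon:=\sum_i\psi_0(x_i)\prod_{k\neq i}u(x_k)$ satisfies
\begin{equation}\label{eq:super}
\frac{(\sum_ih_i-E_1)\Upsilon}{\prod_ku(x_k)}=\sum_{i<k}\frac{\psi_0(x_i)(hu)(x_k)+\psi_0(x_k)(hu)(x_i)}{u(x_i)u(x_k)}.
\end{equation}
Consider a configuration allowed by the hard cores. A summand in \eqref{eq:super} is nonnegative if both particles lie outside $B(0,1/2)$. If $|x_k|<1/2$, then $|x_i|\geq3/2$, and by \eqref{eq:ratio} the numerator is at least
\begin{equation*}
\psi_0(x_k)\big(|x_i|^{-3}-C(1+\lambda)e^{-\kappa(|x_i|-1)}\big).
\end{equation*}
This is nonnegative once $\lambda$ is large, independently of $N$. For compactly supported $\Psi\in\cD_N$, the substitution $\Psi=\Upsilon\cdot(\Psi/\Upsilon)$ and $w\geq0$ now give
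\begin{equation*}
q_N(\Psi)-E_1\|\Psi\|_2^2\geq\int\frac{\Psi^2}\Upsilon\Big(\sum_ih_i-E_1\Big)\Upsilon\geq0.
\end{equation*}
Thus $E_N\geq E_1$, and Lemma~\ref{lem:basic} gives equality.
\end{proof}

\end{document}
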